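\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kexp}{k^{\mathsf{exp}}}
\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\row}{\operatorname{row}}

\title{A Fourier Proof of the Threshold Characterization for\\ Local Properties of Random Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property of linear codes is \emph{$b$-local} when $b$ codewords suffice to certify it. Kumar, Li, Mosheiff, and Shavit proved that a random linear code acquires such a property at most $2b+2$ dimensions above the \emph{expectation threshold}, the prediction of the best union bound over covers of the witnesses. Their argument combines linear programming duality, the rounding of a fractional cover, and a weighted second moment.

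We give a shorter proof of the same bound, over every finite field, by writing the cover down directly. We regard the property as a Boolean function of a parity-check matrix and keep the row spaces that carry large Fourier weight. Parseval's identity shows that this family is cheap. One application of Cauchy--Schwarz shows that it is a cover below the threshold.
\end{abstract}

\section{Introduction}

Many questions about a code are settled by a handful of its codewords. For example, a code of length $n$ fails to be $(\rho,L)$-list-decodable exactly when some Hamming ball of radius $\rho n$ holds $L+1$ of them. The theory of \emph{local properties} treats all such questions together. It determines when a random linear code has a small certificate of this kind, and then uses the answer to analyze structured codes.

Throughout, $q$ is a prime power and a code is a subspace of $\F_q^n$. A family $\cP$ of codes is an \emph{increasing property} if it is closed under passing to larger codes. It is \emph{nontrivial} if $\{0\}\notin\cP$ and $\F_q^n\in\cP$. The \emph{witnesses} of $\cP$ are its inclusion-minimal members, and $\cP$ is \emph{$b$-local} if each witness is spanned by at most $b$ vectors. Decreasing properties, such as list-decodability, are handled by taking complements.

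Write $C_k$ for a uniformly random $k$-dimensional code. The \emph{threshold dimension} of a nontrivial increasing property is
\[
k^*(\cP):=\min\bigl\{k\in\{0,\dots,n\}:\Pr[C_k\in\cP]\ge\tfrac12\bigr\}.
\]
Rossman~\cite{Ros20} proved that the transition at $k^*(\cP)$ is always sharp. Its location was found by Mosheiff, Resch, Ron-Zewi, Silas, and Wootters~\cite{MRRSW20} for permutation-invariant local properties over small alphabets, and by Levi, Mosheiff, and Shagrithaya~\cite{LMS25} for coordinate-wise linear properties over large ones. Kumar, Li, Mosheiff, and Shavit~\cite{KLMS26} then located it, up to $2b+2$ dimensions, for all $b$-local properties and all alphabets. From this they derived both earlier formulas and a general reduction to pseudorandom code ensembles.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{KLMS26}, with the same hypotheses and the same bound. The original proof has three stages. It sets up a linear program for fractional covers together with its dual. It rounds an optimal primal solution to an ordinary cover. Finally, it uses an optimal dual solution to weight the witnesses, and estimates the first and second moments of the weighted count, which requires controlling how pairs of witnesses intersect.

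Our proof has no linear program, no fractional cover, and no sum over pairs of witnesses. We define one family of subspaces by a formula and examine a single witness. The only analytic tools are orthogonality of characters, Parseval's identity, and the Cauchy--Schwarz inequality.

\subsection{The Threshold Characterization: Covers and Expectation Thresholds}

A \emph{cover} of $\cP$ is a family $\cA'$ of subspaces of $\F_q^n$ that has a member inside each witness. The \emph{cost} of any family $\cA'$ at dimension $k$ is
\[
\cost_k(\cA'):=\sum_{U\in\cA'}q^{-(n-k)\dim U}.
\]
A fixed subspace $U$ of dimension $d$ lies in $C_k$ with probability $\prod_{i=0}^{d-1}\frac{q^k-q^i}{q^n-q^i}\le q^{-(n-k)d}$. Hence every cover satisfies
\begin{equation}\label{eq:union}
\Pr[C_k\in\cP]\le\cost_k(\cA').
\end{equation}
The \emph{expectation threshold} is the first dimension at which no cover makes this bound smaller than $1/2$:
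\[
\kexp(\cP):=\min\bigl\{k\in\{0,\dots,n\}:\cost_k(\cA')\ge\tfrac12\text{ for every cover }\cA'\bigr\}.
\]
Since costs are nondecreasing in $k$, this agrees with the max--min definition in~\cite{KLMS26}.

\begin{theorem}[Threshold characterization~\cite{KLMS26}]\label{thm:main}
For all prime powers $q$ and integers $n,b\ge1$, every nontrivial increasing $b$-local property $\cP$ of linear codes in $\F_q^n$ satisfies
\[
\kexp(\cP)\le k^*(\cP)\le\kexp(\cP)+2b+2.
\]
\end{theorem}

The theorem is a subspace counterpart of the conjecture of Kahn and Kalai~\cite{KK07}, proved by Park and Pham~\cite{PP24}. The duality and second-moment argument of~\cite{KLMS26} is adapted from work of Friedgut, Kahn, and Shikhelman~\cite{FKS13} on set families with small minimal members.

\paragraph{Proof idea.}
Let $f(H)$ indicate that the code with parity-check matrix $H$ is not in $\cP$. The Fourier coefficients of $f$ are indexed by matrices, and we group them by row space. Call a subspace \emph{heavy} if its Fourier weight exceeds half its cost. The nonconstant part of $f$ has total weight at most $1/4$, so the heavy subspaces cost less than $1/2$. At the expectation threshold no cover is this cheap, so some witness $A$ has no heavy subspace.

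Now $f$ vanishes on the matrices that annihilate $A$. In Fourier terms, the coefficients indexed by nonzero subspaces of $A$ must cancel the mean of $f$ exactly. These coefficients are small because none of the subspaces is heavy, and there are few such subspaces because $\dim A\le b$. So the mean of $f$ is small, which says that a random code is likely to lie in $\cP$.

\subsection{Relation to Earlier Arguments}

We keep one estimate from~\cite{KLMS26}, namely that the sum of $q^{-(b+1)\dim U}$ over the nonzero subspaces $U$ of a witness is a small constant. It is used twice there and once here, and we reprove it. Our cutoff for heaviness also resembles their rounding rule, with Fourier weights in place of an optimal fractional cover.

Reading witnesses off large Fourier coefficients is an idea that goes back at least to Friedgut~\cite{Fri99}. The closest precedent for our argument is Chen Li's proof~\cite{Li26} of the fractional form of Talagrand's discrete convexity conjecture, along with the variant presented by Park and Talagrand~\cite{PT26}. Those proofs also combine a vanishing identity for an indicator function with Parseval's identity. They take place on the biased Boolean cube and yield fractional conclusions; the integral conjecture is treated in~\cite{OAI26}.

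For subspaces, spectral methods already appear in~\cite{Ros20}. Passing from subspaces to matrices, and sorting characters by their row or column spaces, are standard techniques; see Khot, Minzer, and Safra~\cite{KMS23} and Ellis, Kindler, and Lifshitz~\cite{EKL22}. What we add is the observation that, on parity-check matrices, the heavy row spaces are themselves the required cover. No result from the works above is used in the proof.

\subsection{Open Problems}

The authors of~\cite{KLMS26} ask whether $2b+2$ can be replaced by $O(1+\log_q b)$, and show that this would be optimal for $q=2$. Our proof does not answer this question. Its linear loss arises when we apply the triangle inequality across all subspaces of a witness.

\section{Proof of the Threshold Characterization Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:union}, every cover costs at least $1/2$ at dimension $k^*(\cP)$, so $\kexp(\cP)\le k^*(\cP)$. For the other inequality, set
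\[
e:=\kexp(\cP),\qquad k:=e+2b+2,\qquad m:=n-k.
\]
We may assume $m\ge1$, as otherwise $k^*(\cP)\le n\le k$. It suffices to show that $\Pr[C_k\notin\cP]<1/2$.

\paragraph{The heavy subspaces.}
For $H\in\F_q^{m\times n}$, let $f(H):=1$ if $\ker H\notin\cP$ and $f(H):=0$ otherwise. Let $\mu$ be the mean of $f$ over a uniform $H$. Fix a nontrivial additive character $\chi$ of $\F_q$, and expand
\[
f(H)=\sum_{Y\in\F_q^{m\times n}}\widehat f(Y)\,\chi(\langle Y,H\rangle),
\qquad\text{where }\langle Y,H\rangle:=\sum_{i,j}Y_{ij}H_{ij}.
\]
Thus $\widehat f(0)=\mu$. Writing $\row(Y)\le\F_q^n$ for the row space of $Y$, define
\[
w(U):=\sum_{Y:\,\row(Y)=U}|\widehat f(Y)|^2,
\qquad
\cA':=\Bigl\{U\ne\{0\}:\ w(U)>\tfrac12\,q^{-(n-e)\dim U}\Bigr\}.
\]
Parseval's identity gives $\sum_{U\ne\{0\}}w(U)=\mu-\mu^2\le1/4$, and therefore $\cost_e(\cA')<1/2$. By the definition of $e$, the family $\cA'$ is not a cover. Fix a witness $A$ that contains no member of $\cA'$.

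\paragraph{Averaging over the codes that contain $A$.}
Average the expansion of $f$ over the matrices $H$ whose rows all lie in $A^\perp$. For these matrices $A\le\ker H$, so $f(H)=0$. The linear form $H\mapsto\langle Y,H\rangle$ vanishes on all of them exactly when the rows of $Y$ lie in $(A^\perp)^\perp=A$. Hence $\chi(\langle Y,H\rangle)$ averages to $1$ if $\row(Y)\le A$, and to $0$ otherwise. We obtain
\begin{equation}\label{eq:vanish}
0=\mu+\sum_{\{0\}<U\le A}\ \sum_{Y:\,\row(Y)=U}\widehat f(Y).
\end{equation}
The inner sum has at most $q^{m\dim U}$ terms, and $U\notin\cA'$. Using Cauchy--Schwarz and $n-e=m+2b+2$, we get
\[
\mu\le\sum_{\{0\}<U\le A}\sqrt{q^{m\dim U}\,w(U)}
\le\frac1{\sqrt2}\sum_{\{0\}<U\le A}q^{-(b+1)\dim U}.
\]
Since $\dim A\le b$, the number of $d$-dimensional subspaces of $A$, for $1\le d\le b$, is at most $\prod_{i=1}^{d}\frac{q^{b-d+i}-1}{q^i-1}\le q^{(b+1-d)d}$. Consequently,
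\begin{equation}\label{eq:mu}
\mu\le\frac1{\sqrt2}\sum_{d\ge1}q^{-d^2}
\le\frac1{\sqrt2}\Bigl(\frac12+\frac18\Bigr)<\frac{15}{32}.
\end{equation}

\paragraph{Returning to dimension $k$.}
The rows of a uniform $H$ are linearly dependent with probability at most $q^{m}q^{-n}=q^{-k}$, which is at most $1/16$ because $k\ge4$. Conditioned on their being linearly independent, $\ker H$ is distributed as $C_k$. So $\frac{15}{16}\Pr[C_k\notin\cP]\le\mu$, and \eqref{eq:mu} gives $\Pr[C_k\notin\cP]<1/2$.
\end{proof}

\begin{remark}[An explicit cover]
The choice $e=\kexp(\cP)$ served only to rule out that $\cA'$ is a cover. The same argument therefore shows that, for every $k$ with $2b+2\le k<k^*(\cP)$, the family $\cA'$ defined with $e=k-2b-2$ is a cover, and that it costs less than $1/2$ at dimension $e$.
\end{remark}

\section*{AI Disclosure}
This note, including its proof, was produced by an AI model.

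\end{document}
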